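\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\uapp}{u^{app}}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Spectrally anisotropic Navier-Stokes data]{A short proof of global regularity for spectrally anisotropic data in the three-dimensional Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemin, Gallagher and Mullaert proved that a class of large initial data, whose frequencies lie close to the horizontal plane, generate global smooth solutions of the three-dimensional Navier-Stokes equations. They also proved that such data may be added to any datum generating a global solution, if their trace on~$\{x_3=0\}$ is small. We give a short proof of both statements, under weaker assumptions. The solution is compared with a two-dimensional, three-component flow on each horizontal plane, and the divergence of this approximation is left uncorrected. Only one vertical derivative has to be estimated, and no Littlewood-Paley theory is used.
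\end{abstract}

\keywords{Navier-Stokes equations, large global solutions, anisotropy.}

\maketitle

\section{Introduction}

This paper is concerned with large data for which the incompressible Navier-Stokes system
\[
(NS)\ \left\{
\begin{array}{l}
\partial_t u+u\cdot\nabla u-\Delta u=-\nabla p\quad\mbox{in}\quad \R^+\times\R^3\\
\dive u=0\\
u_{|t=0}=u_0
\end{array}\right.
\]
has a global smooth solution. Points and vector fields are split into horizontal and vertical parts, $x=(x_h,x_3)$ and~$u=(u^h,u^3)$, and the operators~$\nabla^h$, $\dive_h$, $\Delta_h$ act on~$x_h\in\R^2$ only. A subscript~$h$ or~$v$ on a function space refers to the variable~$x_h$ or~$x_3$. For instance $L^2_v\dot H^s_h$ stands for~$L^2(\R;\dot H^s(\R^2))$.

Global regularity is known for data that are small in a scale invariant sense, by the works of J.~Leray~\cite{leray}, of H.~Fujita and T.~Kato~\cite{fk} in~$\dot H^{\frac12}$, and of H.~Koch and D.~Tataru~\cite{kt} in~$BMO^{-1}$. We call~$\cG$ the set of divergence free fields in~$\dot H^{\frac12}(\R^3)$ whose Fujita-Kato solution is global. I.~Gallagher, D.~Iftimie and F.~Planchon showed in~\cite{gip} that~$\cG$ is open. J.-Y.~Chemin and I.~Gallagher found in~\cite{cg} elements of~$\cG$ which vary slowly in~$x_3$ and are arbitrarily large, even in~$\dot B^{-1}_{\infty,\infty}$. With P.~Zhang, they proved in~\cite{cgz} that these may be added to any element of~$\cG$, provided their leading profile vanishes at~$x_3=0$.

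In~\cite{cgm}, J.-Y.~Chemin, I.~Gallagher and C.~Mullaert replaced slow variation by a condition on the spectrum. Our purpose is to give a simple proof of their main result, \cite[Theorem~3]{cgm}, in the following form.

\begin{thm}\label{spectral}
Let~$K>0$, and let~$(v_{\e,0})_{0<\e<1}$ be divergence free vector fields such that
\begin{equation}\label{hypspectral}
\|v_{\e,0}\|_{L^2}+\|\nabla^hv_{\e,0}\|_{L^2}\le K\e^{-\frac12}
\quad\mbox{and}\quad
\Supp\widehat v_{\e,0}\subset\bigl\{|\xi_3|\le\e|\xi_h|\bigr\}.
\end{equation}
There is~$\e_0>0$, depending only on~$K$, such that~$v_{\e,0}\in\cG$ for all~$\e\le\e_0$.

Furthermore, for each~$u_0\in\cG$ there are positive numbers~$c_0$ and~$\e_0'$, depending only on~$u_0$ and~$K$, such that~$u_0+v_{\e,0}\in\cG$ whenever~$\e\le\e'_0$ and~$\|v_{\e,0}(\cdot,0)\|_{L^2_h}\le c_0$.
\end{thm}

The statement in~\cite{cgm} requires uniform bounds on~$\sqrt\e\,v_{\e,0}$ in~$L^2_v\dot H^s_h$ and on~$v_{\e,0}$ in~$L^\infty_v\dot H^s_h$, for every~$s\ge-1$. In~(\ref{hypspectral}) we keep only the first bound, for~$s=0$ and~$s=1$. The spectral condition serves only to check the assumptions of the next theorem.

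\begin{thm}\label{general}
For any~$u_0\in\cG$ and~$M>0$ there is~$\eta>0$ with the following property. Let~$V_0=(V_0^h,V_0^3)\in H^1(\R^3)$ satisfy~$\dive_hV_0^h=0$, and let~$v_0\in\dot H^{\frac12}(\R^3)$ be divergence free. Assume that
\begin{gather}
\|V_0\|_{L^2}\|\partial_3V_0\|_{L^2}\le M^2,\label{H1}\\
\|\partial_3V_0\|_{L^2_v\dot H^{-\frac12}_h}+\|v_0-V_0\|_{\dot H^{\frac12}}\le\eta,\label{H2}\\
\mbox{either}\quad u_0=0\quad\mbox{or}\quad\|V_0(\cdot,0)\|_{L^2_h}\le\eta.\label{H3}
\end{gather}
Then~$u_0+v_0$ belongs to~$\cG$.
\end{thm}

Theorem~\ref{general} also contains the results of~\cite{cg} and~\cite{cgz} quoted above, see Remark~\ref{rkslow}.

Let us explain where the simplification comes from. As in~\cite{cg,cgz,cgm}, we solve the two-dimensional equations on each horizontal plane and then perturb. In those papers the large vertical velocity is carried by a divergence free corrector, which solves a linear system with a three-dimensional pressure. That system couples the planes. Much of~\cite{cgm} is spent on estimating all the derivatives of the corrector, and on showing that its trace at~$x_3=0$ stays small.

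We use no corrector. The vertical velocity is treated as a passive scalar on each plane, so the planes decouple and the trace stays small by the energy identity. The resulting field is not divergence free, but this is harmless in the integral form of~$(NS)$. Indeed the two- and three-dimensional nonlinear terms are given by one and the same Lipschitz symbol, evaluated at~$(\xi_h,0)$ and at~$\xi$. Their difference, pressure included, is therefore controlled by one vertical derivative. Finally we measure the approximate solution and the remainder in the same space~$L^4(\R^+;L^\infty_vL^4_h)$, so that all products are estimated by H\"older's inequality.

The closest later results are those of Y.~Liu and P.~Zhang~\cite{lz}, which builds on~\cite{cz}, and of Y.~Liu, M.~Paicu and P.~Zhang~\cite{lpz}. They obtain global solutions when the vertical derivative of the data is small, which corresponds to the case~$u_0=0$ above. The norm of~$\partial_3V_0$ in~(\ref{H2}) is the one used in~\cite{lz}, and the product in~(\ref{H1}) appears in~\cite{lpz}. The proof in~\cite{lz} keeps the corrector. The proof in~\cite{lpz}, which needs no vertical viscosity, works instead with a remainder whose vertical component is large. Both rest on anisotropic Littlewood-Paley theory.

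Several ingredients of our proof are borrowed. Two-dimensional flows with three components are classical (see~\cite{mb}, and~\cite{iftimie} for their three-dimensional perturbations). Vertical regularity is derived from two-dimensional stability, as was done by H.~Bahouri, J.-Y.~Chemin and I.~Gallagher in~\cite[Section~4]{bcg}. The interaction with~$u_0$ is handled by density and an expansion at~$x_3=0$, an idea of~\cite{cgz}. The use of space-time Lebesgue norms in the integral equation goes back to~\cite{fjr}; see~\cite{phan} for mixed norms in space.

Section~\ref{prelim} lists the classical facts that we use and gives the linear estimates. The two theorems are proved in Section~\ref{proofs}, except for a two-dimensional energy estimate which is established in Section~\ref{twod}.

\section{Preliminaries: function spaces and the heat flow}\label{prelim}

We write~$a\lesssim b$ when~$a\le Cb$ for a universal constant~$C$. For~$0<T\le\infty$ we abbreviate~$L^p([0,T];Y)$ to~$L^p_TY$, and we set
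\[
X\eqdef L^\infty_vL^4_h,\qquad Z_T\eqdef L^4_TX,\qquad Z\eqdef L^4(\R^+;X).
\]
We shall need four elementary inequalities:
\begin{align}
\|f\|_{L^4_h}&\lesssim\|f\|_{\dot H^{\frac12}_h}\le\|f\|_{L^2_h}^{\frac12}\|\nabla^hf\|_{L^2_h}^{\frac12},\label{sob}\\
\|f\|_{\dot H^{-\frac12}(\R^3)}&\lesssim\|f\|_{L^2_vL^{\frac43}_h},\label{dual}\\
\|f\|_{L^\infty_vL^2_h}^2&\le\|f\|_{L^2}\|\partial_3f\|_{L^2},\label{agmon}\\
\|f\|_X&\lesssim\|f\|_{\dot H^1(\R^3)}.\label{trace}
\end{align}
The first is the Sobolev inequality in~$\R^2$. The second follows from its dual form, since~$|\xi_h|\le|\xi|$. The last two are obtained by integrating over~$\R$ the bounds
\[
\bigl|\partial_3\|f\|^2_{L^2_h}\bigr|\le2\|f\|_{L^2_h}\|\partial_3f\|_{L^2_h}
\quad\mbox{and}\quad
\bigl|\partial_3\|f\|^2_{\dot H^{\frac12}_h}\bigr|\le2\|\nabla^hf\|_{L^2_h}\|\partial_3f\|_{L^2_h}.
\]

The following three results on the Navier-Stokes equations are the only ones we take for granted.

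\begin{itemize}
\item[(A)] (\cite{fk}, see~\cite[Chapter~5]{bcd}.) A divergence free datum in~$\dot H^{\frac12}(\R^3)$ generates a unique maximal solution, which belongs to~$C([0,T];\dot H^{\frac12})\cap L^2_T\dot H^{\frac32}\subset L^4_T\dot H^1$ for all~$T$ less than its life span~$T^*$. It is smooth for~$t>0$. If~$T^*$ is finite, then its norm in~$L^4_{T^*}\dot H^1$ is infinite.

\item[(B)] (\cite{gip}.) If~$T^*=\infty$, then this solution belongs to~$L^\infty(\R^+;\dot H^{\frac12})\cap L^2(\R^+;\dot H^{\frac32})$, hence to~$L^4(\R^+;\dot H^1)$. This is not needed when~$u_0=0$.

\item[(C)] (See~\cite[Chapter~5]{bcd}.) In dimension two, a divergence free datum in~$L^2$ generates a unique global solution in~$C_b(\R^+;L^2)\cap L^2(\R^+;\dot H^1)$, and the energy identity holds.
\end{itemize}

The blow-up criterion in~(A) can be expressed in our space:
\begin{equation}\label{criterion}
\|U\|_{Z_{T^*}}<\infty\ \Longrightarrow\ T^*=\infty
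\end{equation}
for any maximal solution~$U$. Indeed~$\|U\cdot\nabla U\|_{\dot H^{-\frac12}}\lesssim\|U\|_X\|\nabla U\|_{L^2}$ by~(\ref{dual}), so that
\[
\frac12\frac d{dt}\|U\|^2_{\dot H^{\frac12}}+\|U\|^2_{\dot H^{\frac32}}
\le C\|U\|_X\|U\|_{\dot H^{\frac12}}^{\frac12}\|U\|_{\dot H^{\frac32}}^{\frac32}
\le\frac12\|U\|^2_{\dot H^{\frac32}}+C\|U\|_X^4\|U\|^2_{\dot H^{\frac12}}.
\]
By Gronwall's lemma~$U$ belongs to~$L^\infty_{T^*}\dot H^{\frac12}\cap L^2_{T^*}\dot H^{\frac32}\subset L^4_{T^*}\dot H^1$, and~(A) applies.

Let~$\PP$ be the Leray projector. The operator~$Q\eqdef\PP\dive$ acts on~$3\times3$ matrix fields, with symbol
\[
Q(\xi)F=i\Bigl(\Id-\frac{\xi\otimes\xi}{|\xi|^2}\Bigr)F\xi .
\]
We denote by~$Q_h$ the operator with symbol~$Q(\xi_h,0)$, which acts on each horizontal plane separately. The function~$Q(\xi)$ is homogeneous of degree one and smooth outside the origin. Hence it is Lipschitz on~$\R^3$, and in particular
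\begin{equation}\label{lipschitz}
|Q(\xi)-Q(\xi_h,0)|\lesssim|\xi_3|.
\end{equation}
Finally we set~$\displaystyle\cL f(t)\eqdef\int_0^te^{(t-t')\Delta}f(t')\,dt'$.

\begin{lemma}\label{heat}
There is a constant~$C_0$ such that, for all~$0<T\le\infty$,
\begin{align}
\|e^{t\Delta}a\|_{Z_T}&\le C_0\|a\|_{\dot H^{\frac12}},\label{L0}\\
\|\cL QF\|_{Z_T}&\le C_0\|F\|_{L^2_TL^\infty_vL^2_h},\label{L1}\\
\|\cL\partial_3f\|_{Z_T}&\le C_0\|f\|_{L^2_TL^2_vL^4_h},\label{L2}\\
\|\cL(Q-Q_h)F\|_{Z_T}&\le C_0\|\partial_3F\|_{L^2_TL^2_vL^{\frac43}_h}.\label{L3}
\end{align}
\end{lemma}

\begin{proof}
The heat flow maps~$\dot H^{\frac12}$ into~$L^4(\R^+;\dot H^1)$ by the energy identity and interpolation, so~(\ref{L0}) follows from~(\ref{trace}).

The convolution kernels of~$e^{t\Delta}Q$ and~$e^{t\Delta}\partial_3$ are bounded by~$C(\sqrt t+|x|)^{-4}$. For the first operator this is the classical estimate on the gradient of the Oseen kernel, see~\cite[Chapter~11]{lemarie}. The function~$(\sqrt t+|x|)^{-4}$ belongs to~$L^1_vL^{\frac43}_h$ and to~$L^2_vL^1_h$, and by scaling both norms are multiples of~$t^{-\frac34}$. Young's inequality in~$x_h$ and then in~$x_3$ gives
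\[
\|e^{t\Delta}QF\|_X\lesssim t^{-\frac34}\|F\|_{L^\infty_vL^2_h}
\quad\mbox{and}\quad
\|e^{t\Delta}\partial_3f\|_X\lesssim t^{-\frac34}\|f\|_{L^2_vL^4_h}.
\]
Using~(\ref{trace}), (\ref{lipschitz}) and~(\ref{dual}), we also have
\[
\|e^{t\Delta}(Q-Q_h)F\|_X\lesssim\|e^{t\Delta}\partial_3F\|_{\dot H^1}
\lesssim t^{-\frac34}\|\partial_3F\|_{\dot H^{-\frac12}}
\lesssim t^{-\frac34}\|\partial_3F\|_{L^2_vL^{\frac43}_h}.
\]
By the Hardy-Littlewood-Sobolev inequality, convolution with~$|t|^{-\frac34}$ maps~$L^2(\R)$ into~$L^4(\R)$. This proves~(\ref{L1})--(\ref{L3}).
\end{proof}

\section{Proof of Theorems~\ref{spectral} and~\ref{general}}\label{proofs}

\subsection{Reduction of the initial data}
We begin by deducing Theorem~\ref{spectral} from Theorem~\ref{general}. Let~$\PP_h$ be the Leray projector on~$\R^2$, and set
\[
v_0\eqdef v_{\e,0}\quad\mbox{and}\quad V_0\eqdef(\PP_hv_0^h,v_0^3).
\]
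Then~$\dive_hV_0^h=0$ and~$|\widehat V_0|\le|\widehat v_0|$. By~(\ref{hypspectral}) both fields belong to~$H^1(\R^3)$, and
\[
\|V_0\|_{L^2}\|\partial_3V_0\|_{L^2}\le\e\|v_0\|_{L^2}\|\nabla^hv_0\|_{L^2}\le K^2.
\]
As in~\cite{cgm}, the condition~$\dive v_0=0$ gives
\begin{equation}\label{differencedata}
|\widehat v_0-\widehat V_0|=\frac{|\xi_h\cdot\widehat v^h_0|}{|\xi_h|}=\frac{|\xi_3|}{|\xi_h|}\,|\widehat v_0^3|.
\end{equation}
On the spectrum of~$v_0$ we have~$|\xi_3|\le\e|\xi_h|$ and~$|\xi|\le2|\xi_h|$, so
\[
\|\partial_3V_0\|_{L^2_v\dot H^{-\frac12}_h}+\|v_0-V_0\|_{\dot H^{\frac12}}
\le3\e\|v_0\|_{L^2_v\dot H^{\frac12}_h}\le3K\e^{\frac12}.
\]
Lastly~$\|V_0(\cdot,0)\|_{L^2_h}\le\|v_0(\cdot,0)\|_{L^2_h}$, because~$\PP_h$ is an orthogonal projector on each plane. Let~$\eta$ be given by Theorem~\ref{general} with~$M=K$. The second part of Theorem~\ref{spectral} holds with~$c_0=\eta$ and~$\e'_0=\eta^2/(9K^2)$. The first part is the case~$u_0=0$, in which~(\ref{H3}) puts no condition on the trace.\qed

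\begin{rmk}\label{rkslow}
The data of~\cite{cg,cgz} are of the form~$v_0=(a^h+\e w^h,w^3)(x_h,\e x_3)$, where $\dive_ha^h=\dive w=0$. Take~$V_0=(a^h,w^3)(x_h,\e x_3)$. The left-hand side of~(\ref{H1}) does not depend on~$\e$. Since~$\partial_3w^3=-\dive_hw^h$, that of~(\ref{H2}) is~$O(\e^{\frac12})$ as soon as~$a^h$ and~$w$ are in~$H^1(\R^3)$ and~$\partial_3a^h$ is in~$L^2_v\dot H^{-\frac12}_h$. Condition~(\ref{H3}) holds if~$u_0=0$, or if~$a^h$ and~$w^3$ vanish at~$x_3=0$. So Theorem~\ref{general} applies for small~$\e$.
\end{rmk}

\subsection{The approximate solution and the conclusion of the proof of Theorem~\ref{general}}
From now on~$u_0$, $v_0$ and~$V_0$ are as in Theorem~\ref{general}. The map~$x_3\mapsto V_0(\cdot,x_3)$ is continuous with values in~$L^2_h$, and bounded by~$M$ because of~(\ref{H1}) and~(\ref{agmon}). For each~$x_3$ we solve
\begin{equation}\label{eqV}
\partial_tV-\Delta_hV+Q_h(V\otimes V)=0\quad\mbox{in}\quad\R^+\times\R^2,\qquad V_{|t=0}=V_0(\cdot,x_3).
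\end{equation}
In components, $V^h$ is the two-dimensional Navier-Stokes flow given by~(C), and~$V^3$ solves the linear scalar equation
\[
\partial_tV^3+\dive_h(V^3V^h)-\Delta_hV^3=0.
\]
The drift~$V^h$ is divergence free and belongs to~$L^4(\R^+\times\R^2)$. Hence the Galerkin method provides a solution~$V^3$ in the same space as~$V^h$, which also satisfies the energy identity. Thus, for every~$x_3$,
\begin{equation}\label{energy}
\|V(t,\cdot,x_3)\|^2_{L^2_h}+2\int_0^t\|\nabla^hV(t',\cdot,x_3)\|^2_{L^2_h}\,dt'=\|V_0(\cdot,x_3)\|^2_{L^2_h}\le M^2,
\end{equation}
and by~(\ref{sob})
\begin{equation}\label{L4}
\|V(\cdot,\cdot,x_3)\|_{L^4(\R^+\times\R^2)}\lesssim\|V_0(\cdot,x_3)\|_{L^2_h}.
\end{equation}
We need only two more estimates on~$V$. They are proved in Paragraph~\ref{proofbounds}.

\begin{lemma}\label{bounds}
The map~$x_3\mapsto V(\cdot,\cdot,x_3)$ is continuous with values in~$C_b(\R^+;L^2_h)$, and there is a constant~$C_M$, depending only on~$M$, such that
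\[
\|V\|_Z\le C_M\quad\mbox{and}\quad
\|\partial_3V\|_{L^2(\R^+;L^2_vL^4_h)}\le C_M\|\partial_3V_0\|_{L^2_v\dot H^{-\frac12}_h}.
\]
\end{lemma}

Let~$u$ be the global solution with datum~$u_0$. It belongs to~$Z$ by~(B) and~(\ref{trace}). Let~$U$ be the maximal solution with datum~$u_0+v_0$, and let~$T^*$ be its life span. We set
\[
\uapp\eqdef u+V\quad\mbox{and}\quad R\eqdef U-\uapp.
\]
By~(\ref{energy}) and~(\ref{L4}), $V$ belongs to~$C(\R^+;L^2(\R^3))$ and~$V\otimes V$ to~$L^2(\R^+\times\R^3)$. We may therefore write~$\Delta_h=\Delta-\partial_3^2$ in~(\ref{eqV}) and apply Duhamel's formula on~$\R^3$:
\[
V=e^{t\Delta}V_0-\cL\partial_3^2V-\cL Q_h(V\otimes V).
\]
We also have~$u=e^{t\Delta}u_0-\cL Q(u\otimes u)$, and likewise for~$U$. By subtraction we get, on~$[0,T^*[$,
\begin{equation}\label{eqR}
R=G-\cL Q\bigl(R\otimes R+\uapp\otimes R+R\otimes\uapp\bigr),
\end{equation}
where
\begin{equation}\label{defG}
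G\eqdef e^{t\Delta}(v_0-V_0)+\cL\partial_3^2V-\cL(Q-Q_h)(V\otimes V)-\cL Q(u\otimes V+V\otimes u).
\end{equation}
This identity does not require~$V$ or~$R$ to be divergence free. The next lemma, proved in Paragraph~\ref{prooferror}, says that the error~$G$ is small.

\begin{lemma}\label{error}
For each~$\delta>0$ there is~$\eta>0$, depending only on~$\delta$, $M$ and~$u_0$, such that {\rm(\ref{H1})--(\ref{H3})} imply~$\|G\|_Z\le\delta$.
\end{lemma}

Given these two lemmas, Theorem~\ref{general} follows from a standard continuity argument. Set~$B\eqdef\|u\|_Z+C_M$, so that~$\|\uapp\|_Z\le B$. Fix an integer~$N\ge(8C_0B)^4$, and choose~$\eta$ by Lemma~\ref{error} with
\[
\delta\eqdef\frac1{8C_0}\,(2+4C_0B)^{-N}.
\]
These numbers depend only on~$u_0$ and~$M$. There are times~$0=t_0\le t_1\le\dots\le t_N=\infty$ such that
\[
\|\uapp\|_{L^4([t_j,t_{j+1}];X)}\le\frac1{8C_0}\quad\mbox{for}\quad0\le j<N.
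\]
By~(A) and~(\ref{trace}), the function~$\rho(T)\eqdef\|R\|_{Z_T}$ is finite on~$[0,T^*[$. It is continuous and nondecreasing, and~$\rho(0)=0$.

Let~$T<T^*$ belong to~$[t_j,t_{j+1}]$. We apply~(\ref{L1}) to~(\ref{eqR}), use the inequality $\|a\otimes b\|_{L^\infty_vL^2_h}\le\|a\|_X\|b\|_X$, and cut the time integral at~$t_j$ in the terms containing~$\uapp$. This gives
\[
\rho(T)\le\delta+C_0\rho(T)^2+2C_0B\rho(t_j)+\frac14\rho(T).
\]
As long as~$\rho(T)\le1/(4C_0)$, it follows that~$\rho(T)\le2\delta+4C_0B\rho(t_j)$, and by induction on~$j$ that
\[
\rho(T)\le\delta\,(2+4C_0B)^{j+1}\le\frac1{8C_0}\,\cdotp
\]
So~$\rho$ never reaches the value~$1/(4C_0)$. Consequently~$\|U\|_{Z_{T^*}}\le B+1/(4C_0)$, and~$T^*=\infty$ by~(\ref{criterion}).\qed

\subsection{Proof of the bounds on the approximate solution (Lemma~\ref{bounds})}\label{proofbounds}
Two horizontal slices of~$V$ are two solutions of the same two-dimensional system. They can be compared by the following stability estimate, of the type of~\cite[Lemma~4.2]{bcg}, which we prove in Section~\ref{twod}.

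\begin{prop}\label{stability}
Let~$s\in\{0,-\frac12\}$. Let~$W$ and~$W'$ be the solutions of~{\rm(\ref{eqV})} for two values of~$x_3$, and let~$z\eqdef W-W'$. If~$z(0)\in\dot H^s_h$, then for all~$t\ge0$
\[
\|z(t)\|^2_{\dot H^s_h}+\int_0^t\|z(t')\|^2_{\dot H^{s+1}_h}\,dt'\le e^{CM^4}\|z(0)\|^2_{\dot H^s_h}.
\]
\end{prop}

The case~$s=0$ gives the continuity of~$V$ with respect to~$x_3$. Now apply the proposition at the heights~$x_3+\tau$ and~$x_3$, and integrate in~$x_3$. We find
\[
\Bigl\|\frac{V(\cdot,\cdot,\cdot+\tau)-V}\tau\Bigr\|_{L^2(\R^+;L^2_v\dot H^{s+1}_h)}
\le e^{CM^4}\Bigl\|\frac{V_0(\cdot,\cdot+\tau)-V_0}\tau\Bigr\|_{L^2_v\dot H^s_h}.
\]
The last norm is at most~$\|\partial_3V_0\|_{L^2_v\dot H^s_h}$. Letting~$\tau\to0$ and using Fatou's lemma in Fourier variables, we obtain
\begin{equation}\label{d3V}
\|\partial_3V\|_{L^2(\R^+;L^2_v\dot H^{s+1}_h)}\le e^{CM^4}\|\partial_3V_0\|_{L^2_v\dot H^s_h}
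\quad\mbox{for}\quad s\in\{0,-\tfrac12\}.
\end{equation}
With~$s=-\frac12$ and~(\ref{sob}), this is the second estimate of the lemma. For the first one, (\ref{sob}), (\ref{energy}) and~(\ref{agmon}) give
\[
\|V(t)\|_X^4\lesssim M^2\|\nabla^hV(t)\|^2_{L^\infty_vL^2_h}\le M^2\|\nabla^hV(t)\|_{L^2}\|\partial_3\nabla^hV(t)\|_{L^2}.
\]
We integrate in time and use the Cauchy-Schwarz inequality. The first factor is controlled by~(\ref{energy}) integrated in~$x_3$, and the second by~(\ref{d3V}) with~$s=0$. Hence
\[
\|V\|_Z^4\lesssim M^2e^{CM^4}\|V_0\|_{L^2}\|\partial_3V_0\|_{L^2}\le M^4e^{CM^4},
\]
and Lemma~\ref{bounds} is proved.\qed

\subsection{Proof of the bound on the error (Lemma~\ref{error})}\label{prooferror}
By Lemma~\ref{bounds} and~(\ref{H2}),
\begin{equation}\label{small}
\|\partial_3V\|_{L^2(\R^+;L^2_vL^4_h)}\le C_M\eta .
\end{equation}
Since~$\|V(t)\|_{L^\infty_vL^2_h}\le M$, H\"older's inequality then gives
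\[
\|\partial_3(V\otimes V)\|_{L^2(\R^+;L^2_vL^{\frac43}_h)}\le2MC_M\eta .
\]
By~(\ref{L0}), (\ref{L2}) and~(\ref{L3}), the sum of the first three terms in~(\ref{defG}) has norm at most $C_0(1+C_M+2MC_M)\eta$ in~$Z$. This settles the case~$u_0=0$, where the fourth term vanishes.

If~$u_0\ne0$, then~$\|V(\cdot,\cdot,0)\|_{L^4(\R^+\times\R^2)}\lesssim\eta$ by~(\ref{H3}) and~(\ref{L4}). Test functions are dense in~$L^4(\R^+;\dot H^1)$. So by~(B) and~(\ref{trace}) there is a smooth, compactly supported vector field~$\phi$ on~$\R^+\times\R^3$, depending only on~$u_0$, $M$ and~$\delta$, such that
\[
2C_0C_M\|u-\phi\|_Z\le\frac\delta2\,\cdotp
\]
Integrating~$\partial_3V$ from~$0$ to~$x_3$, we have for almost every~$t$
\[
\|V(t,\cdot,x_3)\|_{L^4_h}\le\|V(t,\cdot,0)\|_{L^4_h}+|x_3|^{\frac12}\|\partial_3V(t)\|_{L^2_vL^4_h}.
\]
Together with~(\ref{small}), this implies
\[
\|\phi\otimes V\|_{L^2(\R^+;L^\infty_vL^2_h)}
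\le\Bigl(C\|\phi\|_Z+C_M\bigl\||x_3|^{\frac12}\phi\bigr\|_{L^\infty(\R^+;X)}\Bigr)\eta\eqdef C_{\phi,M}\,\eta.
\]
The same norm of~$(u-\phi)\otimes V$ is at most~$C_M\|u-\phi\|_Z$. Applying~(\ref{L1}) to the fourth term of~(\ref{defG}), we arrive at
\[
\|G\|_Z\le\frac\delta2+C_0\bigl(1+C_M+2MC_M+2C_{\phi,M}\bigr)\eta ,
\]
which is at most~$\delta$ if~$\eta$ is small enough.\qed

\section{Estimates on the two-dimensional system}\label{twod}

It remains to prove Proposition~\ref{stability}. In this section all norms are taken over~$\R^2$. The difference~$z=W-W'$ solves
\[
\partial_tz-\Delta_hz=-Q_hF\quad\mbox{with}\quad F\eqdef z\otimes W+W'\otimes z .
\]
Set~$b(t)\eqdef\|W(t)\|_{L^4}+\|W'(t)\|_{L^4}$. By~(\ref{L4}) we have~$\|b\|_{L^4(\R^+)}\lesssim M$. In particular~$F$ belongs to~$L^2(\R^+;L^2)$, and~$\partial_tz$ to~$L^2(\R^+;\dot H^{-1})$. As~$z$ belongs to~$L^2_{loc}(\R^+;H^1)$ and~$z(0)$ to~$\dot H^s$, the energy estimate in~$\dot H^s$ is legitimate for both values of~$s$. Since~$|Q(\xi_h,0)|\le|\xi_h|$, it gives, with~(\ref{sob}),
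\[
\frac12\frac d{dt}\|z\|^2_{\dot H^s}+\|z\|^2_{\dot H^{s+1}}
\le\|F\|_{L^2}\|z\|_{\dot H^{2s+1}}
\lesssim b\,\|z\|_{\dot H^{\frac12}}\|z\|_{\dot H^{2s+1}}.
\]
We interpolate the norm of~$z$ in~$\dot H^{\frac12}$ if~$s=0$, and its norm in~$\dot H^{2s+1}=L^2$ if~$s=-\frac12$. In both cases
\[
\|z\|_{\dot H^{\frac12}}\|z\|_{\dot H^{2s+1}}\le\|z\|_{\dot H^s}^{\frac12}\|z\|_{\dot H^{s+1}}^{\frac32}.
\]
Young's inequality now yields
\[
\frac d{dt}\|z\|^2_{\dot H^s}+\|z\|^2_{\dot H^{s+1}}\le Cb^4\|z\|^2_{\dot H^s},
\]
and Gronwall's lemma gives Proposition~\ref{stability}. This completes the proof of Theorems~\ref{spectral} and~\ref{general}.\qed

\begin{thebibliography}{99}

\bibitem{bcd} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren der mathematischen Wissenschaften {\bf 343}, Springer, 2011.

\bibitem{bcg} H. Bahouri, J.-Y. Chemin and I. Gallagher, Stability by rescaled weak convergence for the Navier-Stokes equations, arXiv:1310.0256.

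\bibitem{cg} J.-Y. Chemin and I. Gallagher, Large, global solutions to the Navier-Stokes equations, slowly varying in one direction, {\it Trans. Amer. Math. Soc.} {\bf 362} (2010), 2859--2873.

\bibitem{cgm} J.-Y. Chemin, I. Gallagher and C. Mullaert, The role of spectral anisotropy in the resolution of the three-dimensional Navier-Stokes equations, arXiv:1205.6992.

\bibitem{cgz} J.-Y. Chemin, I. Gallagher and P. Zhang, Sums of large global solutions to the incompressible Navier-Stokes equations, {\it J. Reine Angew. Math.} {\bf 681} (2013), 65--82.

\bibitem{cz} J.-Y. Chemin and P. Zhang, Remarks on the global solutions of 3-D Navier-Stokes system with one slow variable, arXiv:1403.4042.

\bibitem{fjr} E. Fabes, B. Jones and N. Rivi\`ere, The initial value problem for the Navier-Stokes equations with data in~$L^p$, {\it Arch. Rational Mech. Anal.} {\bf 45} (1972), 222--240.

\bibitem{fk} H. Fujita and T. Kato, On the Navier-Stokes initial value problem I, {\it Arch. Rational Mech. Anal.} {\bf 16} (1964), 269--315.

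\bibitem{gip} I. Gallagher, D. Iftimie and F. Planchon, Non-explosion en temps grand et stabilit\'e de solutions globales des \'equations de Navier-Stokes, {\it C. R. Acad. Sci. Paris, Ser. I} {\bf 334} (2002), 289--292. See also Asymptotics and stability for global solutions to the Navier-Stokes equations, {\it Ann. Inst. Fourier} {\bf 53} (2003), 1387--1424.

\bibitem{iftimie} D. Iftimie, The 3D Navier-Stokes equations seen as a perturbation of the 2D Navier-Stokes equations, {\it Bull. Soc. Math. France} {\bf 127} (1999), 473--517.

\bibitem{kt} H. Koch and D. Tataru, Well-posedness for the Navier-Stokes equations, {\it Adv. Math.} {\bf 157} (2001), 22--35.

\bibitem{lemarie} P.-G. Lemari\'e-Rieusset, {\it Recent Developments in the Navier-Stokes Problem}, Chapman \& Hall/CRC, 2002.

\bibitem{leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, {\it Acta Math.} {\bf 63} (1934), 193--248.

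\bibitem{lpz} Y. Liu, M. Paicu and P. Zhang, Global well-posedness of 3-D anisotropic Navier-Stokes system with small unidirectional derivative, arXiv:1905.00156.

\bibitem{lz} Y. Liu and P. Zhang, Global solutions of 3-D Navier-Stokes system with small unidirectional derivative, arXiv:1812.00305.

\bibitem{mb} A. Majda and A. Bertozzi, {\it Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{phan} T. Phan, Well-posedness for the Navier-Stokes equations in critical mixed-norm Lebesgue spaces, arXiv:1903.08319.

\end{thebibliography}

\end{document}
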